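\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Eh}{\hat{\mathbb E}}
\newcommand{\Ph}{\hat{\mathbb P}}
\newcommand{\F}{\mathcal F}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\1}{\mathbf 1}

\title{Convergence of complex martingales in the branching random walk:\\ a necessary and sufficient condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kolesko and Meiners proved that the additive martingale $(Z_n)$ of a branching random walk at a complex parameter with characteristic index $\alpha\in(1,2)$ converges if $\E[|Z_1|^\alpha\log_+^{2+\epsilon}|Z_1|]<\infty$. We determine the behavior at every parameter at which the martingale is defined and its weights are not all nonnegative, without any moment assumption. The martingale either vanishes in the limit, or converges almost surely and in $L^p$ for all $p<\alpha$, or is unbounded on survival. For $\alpha\in(1,2)$, convergence is equivalent to $\E[|Z_1|^\alpha/\ell(|Z_1|)]<\infty$, where $\ell$ is a nondecreasing slowly varying function determined by the moduli of the weights. In particular, $\E[|Z_1|^\alpha]<\infty$ always suffices. We characterize when $\ell$ is bounded, and we compute its order whenever the associated random walk has positive drift. This answers the question of Iksanov, Liang and Liu on $L^1$-convergence.
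\end{abstract}

\section{Introduction}

For real parameters, it is known exactly when the additive martingale of a supercritical branching random walk converges in mean \cite{Big77,Lyons,AI}. For complex parameters, Biggins \cite{Big92} proved convergence on an open set $\Lambda$, and Kolesko and Meiners \cite{KM} reached a part of $\partial\Lambda$ under a logarithmic moment condition. See \cite{BJM,MRV} for the related complex cascades and \cite{IKM} for fluctuations. Iksanov, Liang and Liu \cite{ILL} characterized $L^p$-convergence for $p\ge2$, and for $1<p<2$ under additional assumptions, among them finite variance or two-sided power bounds on the tail of $Z_1$. They single out a necessary and sufficient condition for $L^1$-convergence as a major open problem.

We give such a condition. It rests on an integral test for sums over all individuals of a branching random walk (Proposition \ref{Prop:test}) which needs no condition of $L\log L$ type.

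The work closest to this test concerns discounted marks on trees. A\"id\'ekon, Hu and Shi \cite{AHS} found the critical tail exponent of the marks for boundedness of sums along rays. Skiredj and Berrada \cite{SB} studied the critical moment. They proved its necessity under a second moment condition on siblings, or under positive drift and an $L\log L$ condition. For constant displacements they showed that necessity fails without $L\log L$. Our test identifies the correction to the critical moment in general.

Several tools are borrowed. Ladder decompositions and duality are used for this problem in \cite{KM}. Turning the functional equation of the smoothing transform into a Poisson equation for a random walk is due to Durrett and Liggett \cite{DL}. We use multiplicative martingales as in \cite{BK,ABM} and size-biasing as in \cite{Lyons}. The main new step is a two-sided estimate for the Green function of a killed random walk (Lemma \ref{Lem:Green}).

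\section{Main results}\label{sec:main}

\paragraph{Model description.}
Let $\cZ$ be a point process on $\R^d$ with $N\le\infty$ points and $\E[N]>1$. An ancestor $\varnothing$ sits at the origin, and each individual has children whose displacements form an independent copy of $\cZ$. Individuals carry Ulam--Harris labels $u\in\bigcup_{n\ge0}\N^n$. We write $S(u)$ for the position of $u$, $|u|$ for its generation, and $\F_n$ for the $\sigma$-field generated by the reproduction of generations $0,\dots,n-1$. Sums and products run over individuals that are born. For a function $\Psi$ of the process, $[\Psi]_u$ is the same function of the subtree rooted at $u$.

Let $m(\lambda)=\E[\sum_{|u|=1}e^{-\lambda S(u)}]$. Fix $\lambda\in\C^d$ with real part $\theta$ such that $m(\theta)<\infty$ and $m(\lambda)\ne0$. Put
\[
L(u)=m(\lambda)^{-|u|}e^{-\lambda S(u)},\qquad Z_n=\sum_{|u|=n}L(u),\qquad
\psi(p)=\E\Big[\sum_{|u|=1}|L(u)|^p\Big]=\frac{m(p\theta)}{|m(\lambda)|^p}.
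\]
Then $(Z_n)_{n\ge0}$ is a martingale with mean $1$, and $1\le\psi(1)<\infty$. If $\psi(1)=1$, all weights are nonnegative and \cite{AI} gives the complete answer. If $Z_1=1$ a.s., the martingale is constant. Our only standing assumption excludes these two cases:
\begin{equation}\tag{A}\label{A}
\psi(1)>1\quad\text{and}\quad\Prob(Z_1=1)<1.
\end{equation}

\paragraph{Point of departure.}
Define the characteristic index
\[
\alpha=\inf\{p\ge0:\psi(p)\le1\},\qquad\inf\emptyset=\infty.
\]
The function $\psi$ is convex and lower semicontinuous. So $\alpha\notin\{0,1\}$, and $\psi(\alpha)\le1$ if $\alpha<\infty$. If $1<\alpha<\infty$, then $\psi(\alpha)=1$ and $\psi'(\alpha-)\le0$. Conversely, a number greater than $1$ with these two properties equals $\alpha$. They form condition (C1) of \cite{KM}, and Theorem 2.1 of that paper reads as follows: if $1<\alpha<2$ and
\begin{equation}\label{eq:KM}
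\E[|Z_1|^\alpha\log_+^{2+\epsilon}|Z_1|]<\infty\quad\text{for some }\epsilon>0,
\end{equation}
then $Z_n$ converges a.s.\ and in $L^p$ for every $p<\alpha$.

\paragraph{The function $\ell$.}
Whenever $\psi(\alpha)=1$, let $V(u)=-\alpha\log|L(u)|$ and $W_n=\sum_{|u|=n}e^{-V(u)}$. Let $\Ph$ be the law of a first generation with a marked child $j$, given by
\[
\Eh[F(\cZ,j)]=\E\Big[\sum_{i=1}^Ne^{-V(i)}F(\cZ,i)\Big].
\]
Under $\Ph$, put
\[
X=V(j),\qquad J=X+\log W_1\ge0,
\]
and let $(S_n)_{n\ge0}$ be a random walk with $S_0=0$ and steps distributed as $X$. Let $R(x)$ be the expected number of its strictly descending ladder heights in $[-x,0]$, including $S_0$.

Now let $1<\alpha<\infty$. Then $\mu:=\Eh[X]=-\alpha\psi'(\alpha-)\in[0,\infty)$. There is a Laplace transform $\varphi\not\equiv1$ of a probability law on $[0,\infty)$ with
\begin{equation}\label{eq:FE}
\varphi(t)=\E\Big[\prod_{|u|=1}\varphi(t|L(u)|^\alpha)\Big],\qquad t\ge0.
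\end{equation}
This is known if $N<\infty$ a.s., and Lemma \ref{Lem:exist} covers the general case. Fix any such $\varphi$ and define, with an oriented integral,
\begin{equation}\label{eq:ell}
h(x)=-\varphi'(e^{-x}),\qquad\Delta(x)=\Eh\Big[\int_x^{x+X}h(y)\,dy\Big],\qquad\ell(t)=\Delta(\alpha\log_+t).
\end{equation}
The function $\ell$ depends only on the moduli of the weights. It is positive, nondecreasing and slowly varying at $\infty$ (Lemma \ref{Lem:h}). Lemma \ref{Lem:count} shows that $t^\alpha/\ell(t)$ is the typical number of individuals with $|L(u)|$ of order $1/t$.

\paragraph{Main theorems.}

\begin{theorem}\label{Thm:main}
Assume \eqref{A}.
\begin{itemize}
\item[(a)] If $\alpha<1$, then $Z_n\to0$ a.s.
\item[(b)] If $1<\alpha\le2$ and
\begin{equation}\label{eq:crit}
\E\Big[|Z_1|^2\int_{|Z_1|\vee1}^\infty\frac{t^{\alpha-3}}{\ell(t)}\,dt\Big]<\infty,
\end{equation}
then $Z_n$ converges a.s.\ and in $L^p$ for every $p<\alpha$ to a non-degenerate limit.
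\item[(c)] In all other cases, $(Z_n)_{n\ge0}$ is not tight, and $\sup_n|Z_n|=\infty$ a.s.\ on survival.
\end{itemize}
Thus $Z_n$ converges in $L^1$ if and only if the hypotheses of (b) hold. For $1<\alpha<2$, condition \eqref{eq:crit} is equivalent to
\[
\E\big[|Z_1|^\alpha/\ell(|Z_1|)\big]<\infty,
\]
and in particular it follows from $\E[|Z_1|^\alpha]<\infty$.
\end{theorem}

The next two theorems remove $\varphi$ from the criterion.

\begin{theorem}\label{Thm:bounded}
Assume \eqref{A} and $1<\alpha\le2$. Then $\ell$ is bounded if and only if
\begin{equation}\label{eq:J}
\Eh[JR(J)]<\infty.
\end{equation}
In that case, $Z_n$ converges in $L^1$ if and only if $\alpha<2$ and $\E[|Z_1|^\alpha]<\infty$.
\end{theorem}

We write $a\asymp b$ if $a/b$ is bounded away from $0$ and $\infty$.

\begin{theorem}\label{Thm:drift}
Assume \eqref{A}, $1<\alpha\le2$ and $\mu>0$. For $s\ge0$ and $n\in\N$, let
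\[
\alpha_s=\min\Big\{p\in[1,\alpha]:\E\Big[\sum_{|u|=1}|L(u)|^p;\,W_1\le e^s\Big]\le1\Big\},\qquad t_n=\exp\Big(\sum_{k=1}^n\frac1{\alpha_k}\Big).
\]
Then $\ell(t_n)\asymp e^{-n}t_n^\alpha$, and $Z_n$ converges in $L^1$ if and only if
\[
\sum_{n\ge1}e^n\,\E\big[1\wedge|Z_1/t_n|^2\big]<\infty.
\]
\end{theorem}

\begin{corollary}\label{Cor}
Assume \eqref{A}. Suppose that $N$ is bounded, or that the displacements are i.i.d.\ and independent of $N$. Then $Z_n$ converges in $L^1$ if and only if $1<\alpha<2$ and $\E[N^\alpha]<\infty$.
\end{corollary}

Section \ref{sec:ex} gives examples with unbounded $\ell$ and comments on \eqref{eq:J}. The proofs are in Section \ref{sec:proofs}, and Section \ref{sec:sim} treats similarity matrices. Two auxiliary lemmas are proved in the appendix.

\section{Discussion and examples}\label{sec:ex}

\paragraph{Examples.}
The first example shows that $\ell$ cannot be dropped from Theorem \ref{Thm:main}, and that convergence may occur for $\alpha=2$, even with infinite variance.

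\begin{example}
Let $d=1$, $\lambda=\mathrm i\pi$ and $\cZ=(N_1+N_2)\delta_0+N_2\delta_1$ with $N_1,N_2$ independent. Let $N_1$ be non-constant, with mean $m>1$ and a finite moment of some order greater than $1$. Then $Z_1=N_1/m$ and $|L(u)|=m^{-|u|}$. Any $\alpha\in(1,2]$ is obtained by taking $\E[N_2]=(m^\alpha-m)/2$, and then $\mu=\alpha\log m$.

Given $\beta>0$, let $\Prob(N_2=n)=c(n\log n)^{-2}$ for large $n$, with $c$ chosen so that $\E[W_1;W_1>e^s]=\beta\mu/s+O(s^{-2})$. Then $\alpha_s=\alpha(1-\beta/s)+O(s^{-2})$, and Theorem \ref{Thm:drift} gives $\ell(t)\asymp\log^\beta t$. So $Z_n$ converges in $L^1$ if and only if
\[
\begin{cases}
\E[N_1^\alpha\log^{-\beta}(2+N_1)]<\infty&\text{when }\alpha<2,\\
\beta>1\text{ and }\E[N_1^2\log^{1-\beta}(2+N_1)]<\infty&\text{when }\alpha=2.
\end{cases}
\]
For $\theta=0$ and finite variance, the possibility of convergence at $\alpha=2$ was observed in \cite[Theorem 3.1]{ILL}. In this example, the condition for $L^p$-convergence stated in the arXiv version of that theorem is $\beta p>2$. By Theorem \ref{Thm:main} it is sufficient but not necessary. (The weights $a_n$ in the necessity proof there are not summable when $m(0)=|m(\lambda)|^2$.)
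\end{example}

\begin{example}\label{Exa:tangent}
Suppose that $1<\alpha\le2$, $\mu=0$, $X$ is bounded and $\E[W_1;W_1>e^s]\sim a/s^2$ with $a>0$. Then
\[
\ell(t)=(\log t)^{\beta+o(1)},\qquad\text{where }\beta>0\text{ solves }\beta(\beta+1)=2a/\Eh[X^2].
\]
To see this, we use the notation and results of Section \ref{sec:proofs}. Here $W_1\asymp N$ and $w(x)=e^{-x+o(x)}$, so \eqref{eq:Y} gives $\Ph(Y>x)\sim a/x^2$. Hence $\Delta'(x)\sim ah(x)/x^2$. Let $y(x)=\int_0^x\Delta$. Lemma \ref{Lem:h} and the renewal theorem give $\Eh[H]h(x)\sim y(x)/\Eh|S_\tau|$. Since $2\Eh[H]\,\Eh|S_\tau|=\Eh[X^2]$, we get $x^2y''\sim\beta(\beta+1)y$. The positive function $q=xy'/y$ therefore satisfies $xq'=q-q^2+\beta(\beta+1)+o(1)$. This forces $q\to1+\beta$, and so $\Delta(x)=x^{\beta+o(1)}$.
\end{example}

\paragraph{Discussion of the assumptions.}
If $\mu>0$, then $R$ is bounded and \eqref{eq:J} is equivalent to $\E[W_1\log_+W_1]<\infty$. If $\mu=0$ and $\Eh[X^2]<\infty$, then $R(x)\asymp1+x$ and \eqref{eq:J} is equivalent to $\E[W_1\log_+^2W_1]<\infty$, a condition familiar from the derivative martingale \cite{Aid,Chen}. Both equivalences follow from $J=X+\log W_1\ge0$. Condition \eqref{eq:J} also covers centered walks with infinite variance.

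The criterion is thus expressed directly through the first generation, except when $\mu=0$ and \eqref{eq:J} fails. In that case Theorem \ref{Thm:main} is still exact, but $\ell$ has to be obtained from \eqref{eq:ell}, as in Example \ref{Exa:tangent}. We do not study $L^p$-convergence for $p\ge\alpha$.

Besides weakening \eqref{eq:KM}, Theorem \ref{Thm:main} dispenses with the assumption $N<\infty$ made in the divergence results \cite[Propositions 2.2 and 2.3]{KM}.

\section{Proofs of the main results}\label{sec:proofs}

The letters $c,C$ denote positive finite constants that may change from line to line.

\paragraph{Many-to-one lemma and auxiliary results for random walks.}
Suppose that $\psi(\alpha)=1$. The many-to-one lemma says that, for measurable $F\ge0$,
\[
\E\Big[\sum_{|u|=n}F(V(u|_1),\dots,V(u|_n))\Big]=\Eh[e^{S_n}F(S_1,\dots,S_n)],
\]
where $u|_k$ is the ancestor of $u$ in generation $k$. Since $\E[N]>1$, the step $X$ is not a.s.\ zero. Let
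\[
\sigma=\inf\{n\ge1:S_n\ge0\},\qquad\tau=\inf\{n\ge1:S_n<0\},\qquad H=S_\sigma.
\]
Let $U$ be the renewal measure of $H$, and identify $R$ with the renewal measure of $-S_\tau$. We use these facts from \cite[Chapters XI and XII]{Feller}:
\begin{itemize}
\item $U([y,y+b])\le U([0,b])<\infty$, $R(0)=1$, and $R$ is finite and subadditive.
\item Duality: $\Eh\sum_{n<\tau}\1_{\{S_n\in\cdot\}}=U$ and $\Eh\sum_{n<\sigma}\1_{\{-S_n\in\cdot\}}=R$.
\item Wiener--Hopf factorization: if $P,P_+,P_-$ are the possibly defective transition operators with steps $X,H,S_\tau$, then $P-\mathrm{Id}=(\mathrm{Id}-P_-)(P_+-\mathrm{Id})$.
\end{itemize}
Splitting at the descending ladder epochs, we see that the expected number of $u$ with $V(u)\le a$ whose ancestral line stays in $[-a,\infty)$ is at most $e^aR(a)U([0,2a])$. Also $\inf_uV(u)>-\infty$ a.s., because the nonnegative martingale $(W_n)$ is a.s.\ bounded. Hence
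\begin{equation}\label{eq:locfin}
\#\{u:V(u)\le x\}<\infty\quad\text{a.s.\ for every }x\in\R.
\end{equation}

From here through Proposition \ref{Prop:test}, let $1<\alpha<\infty$ and put $\delta=1-1/\alpha$. Then $\Eh[e^{\delta X}]=\psi(1)<\infty$. As $\mu\ge0$, we have $\sigma<\infty$ a.s.\ and $\Eh[H]>0$. Moreover, $R(\infty)<\infty$ if and only if $\mu>0$. For $y\ge0$, let $T_y=\inf\{n:S_n>y\}$ and $O_y=S_{T_y}-y$. Then, uniformly in $s,y\ge0$,
\begin{equation}\label{eq:over}
\begin{aligned}
\Ph(H>s)&=\int\Ph(X>s+r)\,R(dr)\le Ce^{-\delta s},\\
\Ph(O_y>s)&\le\int_{[0,y]}\Ph(H>s+y-r)\,U(dr)\le Ce^{-\delta s}.
\end{aligned}
\end{equation}

\paragraph{A killed random walk.}
Let $W^*$ have Laplace transform $\varphi$, and put
\[
\phi(x)=\varphi(e^{-x}),\qquad w=1-\phi,\qquad w_k(x)=\E\big[(e^{-x}W^*)^k\exp(-e^{-x}W^*)\big]\quad(k=1,2).
\]
Then $w_1(x)=e^{-x}h(x)=-w'(x)$, $w_1\le w\le1$ and $w_2\le1$. For $f\ge0$ define
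\begin{align*}
Kf(z)&=\E\sum_jf(z+V(j))\prod_{i\ne j}\phi(z+V(i)),\\
Qf(z)&=\E\sum_{j\ne k}f(z+V(j))f(z+V(k))\prod_{i\ne j,k}\phi(z+V(i)),
\end{align*}
with indices running over the first generation. By \eqref{eq:FE}, $W^*$ has the law of $\sum_ie^{-V(i)}W^*_i$, where the $W_i^*$ are copies of $W^*$, independent of each other and of $\cZ$. Inserting this in the definition of $w_k$ gives
\begin{equation}\label{eq:w12}
w_1=Kw_1,\qquad w_2=Kw_2+Qw_1.
\end{equation}

Under $\Ph$, let $Y=\log(\sum_{i\ne j}e^{-V(i)}W_i^*/\mathbf e)\in[-\infty,\infty)$, where $\mathbf e$ is an independent standard exponential variable. Then
\begin{equation}\label{eq:Y}
\Ph(Y\le z\mid\cZ,j)=\prod_{i\ne j}\phi(z+V(i)).
\end{equation}
Let $(S_n-S_{n-1},Y_n)$, $n\ge1$, be i.i.d.\ copies of $(X,Y)$. We kill the walk started at $z$ at time
\[
\zeta_z=\inf\{n\ge1:Y_n>z+S_{n-1}\},
\]
and call it alive at times $n<\zeta_z$. The time $\zeta_z$ is nondecreasing in $z$ and tends to $\infty$ as $z\to\infty$. By \eqref{eq:Y},
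\begin{equation}\label{eq:Kn}
K^nf(z)=\Eh[e^{S_n}f(z+S_n);\zeta_z>n].
\end{equation}
So the first identity in \eqref{eq:w12} says that $h$ is harmonic for the killed walk:
\begin{equation}\label{eq:harm}
h(z)=\Eh[h(z+X);Y\le z].
\end{equation}
The function $h$ is positive and nondecreasing, with $h(x)\le e^x$. Before time $T_y$, the martingale $h(z+S_n)\1_{\{\zeta_z>n\}}$ is bounded by $h(z+y)$. Optional stopping thus gives
\begin{equation}\label{eq:stop}
h(z)=\Eh[h(z+y+O_y);\zeta_z>T_y],\qquad z\in\R,\ y\ge0.
\end{equation}
We also need two nondecreasing averages of $h$, and the loss caused by killing:
\begin{gather*}
g(x)=e^xw(x)=\int_0^\infty h(x+s)e^{-s}\,ds,\qquad\bar h(x)=\int_0^\infty h(x+s)\Ph(H>s)\,ds,\\
\rho(x)=\Eh[h(x+X);Y>x].
\end{gather*}
By \eqref{eq:harm}, each $h(\cdot+s)$ with $s\ge0$ is superharmonic for the killed walk. Hence so is $\bar h$.

\begin{lemma}\label{Lem:h}
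\begin{itemize}
\item[(a)] As $x\to\infty$, we have $h(x+1)\sim h(x)$, $g(x)\sim h(x)$ and $\bar h(x)\sim\Eh[H]h(x)$. For every $\epsilon>0$,
\begin{equation}\label{eq:Potter}
h(x+y)\le C_\epsilon e^{\epsilon y}h(x),\qquad x,y\ge0.
\end{equation}
\item[(b)] $\Delta(x)=\int_{-\infty}^x\rho(z)\,dz\in(0,\infty)$, and $\Delta(x+1)\sim\Delta(x)$ as $x\to\infty$.
\item[(c)] $\Delta=\bar h-P_-\bar h$ and $\bar h(x)=\int\Delta(x-r)R(dr)$. For $x\in\R$ and $y\ge0$,
\begin{equation}\label{eq:ren}
\Delta(x-y)R(y)\le\bar h(x)\le\Delta(x)R(y)+\bar h(x-y).
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:stop}, $h(x)\ge h(x+1)\Ph(\zeta_x>T_1)$, and this probability tends to $1$. That gives the first claim and \eqref{eq:Potter}. The others follow by dominated convergence.

(b) Let $F(x)=\int_{-\infty}^xh$, so that $\Delta=PF-F$. By \eqref{eq:harm}, $\rho=Ph-h$, and integration gives the formula. We have $\rho>0$ since $\phi<1$ and $\Prob(N\ge2)>0$.

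Fix $k>0$ and choose $a$ with $h(v-k)\ge h(v)/2$ for $v\ge a$. For $0\le s\le k$,
\[
\rho(x-s)\ge\Eh[h(x-k+X);Y>x]\ge\tfrac12\big(\rho(x)-h(a)\Ph(Y>x)\big).
\]
Integration over $s$ gives $\rho(x)\le2\Delta(x)/k+o(1)$. As $k$ is arbitrary and $\Delta$ is positive and increasing, $\rho=o(\Delta)$. This proves (b).

(c) We have $\bar h=P_+F-F$, so the first identity is the Wiener--Hopf factorization applied to $F$. Iterating it up to $\tau(y)=\inf\{n:S_n<-y\}$ gives
\[
\bar h(x)=\int_{[0,y]}\Delta(x-r)R(dr)+\Eh[\bar h(x+S_{\tau(y)});\tau(y)<\infty].
\]
The remaining claims follow from monotonicity and $\bar h(-\infty)=0$.
\end{proof}

Let $G_z(I)=\sum_{n\ge0}\Ph(z+S_n\in I,\ \zeta_z>n)$ be the Green measure of the killed walk.

\begin{lemma}\label{Lem:Green}
There is $b\ge1$ such that, with $I_x=[x-b,x+2b]$, for all large $x$ and all $z\in\R$,
\[
G_z(I_x)\le C\,\frac{h(z)}{\Delta(x)},\qquad G_0(I_x)\ge\frac c{\Delta(x)}.
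\]
\end{lemma}

\begin{proof}
\emph{Upper bound.} By Lemma \ref{Lem:h}(b), it suffices to consider $I=[x,x+1]$ with $x\ge0$. Let $\gamma_n\le n+1$ be the supremum, over starting points in $I$, of the expected number of visits of the killed walk to $I$ up to time $n$.

Start at $z\in I$. Wait for the first descending ladder epoch at which the position is below $x$, and let $\kappa\le\infty$ be the next descending ladder epoch after it. By duality, the expected number of visits to $I$ before $\kappa$ is at most $(R(1)+1)U([0,1])$, even without killing. By Lemma \ref{Lem:h}(c),
\[
\Eh[\bar h(z+S_\kappa);\kappa<\infty]\le P_-\bar h(x)=\bar h(x)-\Delta(x).
\]
From any point $v$, the walk reaches $I$ alive with probability at most $\bar h(v)/\bar h(x)$, by superharmonicity. Hence
\[
\gamma_n\le C+\big(1-\Delta(x)/\bar h(x)\big)\gamma_n,
\]
that is, $\gamma_n\le C\bar h(x)/\Delta(x)$. From an arbitrary $z$, the walk reaches $I$ alive with probability at most $h(z)/h(x)$. Since $\bar h(x)\le Ch(x)$, the upper bound follows.

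\emph{Lower bound, step 1: reaching the interval.} Start at $0$. For $r\ge0$, the expected number of weakly ascending ladder epochs at which the walk is alive and in $[r,r+1)$ is at most $U([0,1])h(0)/h(r)$. Decompose at the last such epoch before $T_x$, and use \eqref{eq:Potter} and \eqref{eq:over}:
\[
\Eh[h(x+O_x);\zeta_0>T_x,\,O_x>b]\le C\sum_{r=0}^{\lfloor x\rfloor}\Eh[e^{\delta H/2};H>x+b-r-1]\le Ce^{-\delta b/2}.
\]
Choose $b$ so large that the right side is at most $h(0)/2$, and that $U([v-b,v])\ge1/2$ for all $v\ge0$. The latter is possible by \eqref{eq:over}. Then \eqref{eq:stop} gives
\[
\Ph(\zeta_0>T_x,\,O_x\le b)\ge c/h(x).
\]
Put $\Gamma=\bar h(x)/\Delta(x)$. By the strong Markov property, it remains to show that
\begin{equation}\label{eq:diag}
G_z([z-b,z+b])\ge c\,\Gamma\qquad\text{for }z\ge x.
\end{equation}
The left side is at least $1$, and $\Gamma\le R(\infty)$ by Lemma \ref{Lem:h}(c). So we may assume $\mu=0$ and $\epsilon\Gamma\ge1$, for a small constant $\epsilon>0$ chosen below.

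\emph{Step 2: a scale on which killing is unlikely.} Let $y$ be the largest nonnegative integer with $R(y)\le\epsilon\Gamma$. By subadditivity, $R(y)\ge\epsilon\Gamma/(1+R(1))$. By \eqref{eq:ren},
\[
\bar h(x-y)\ge(1-\epsilon)\bar h(x)\ge(1-\epsilon)\Delta(0)R(x)\to\infty.
\]
Thus $x-y\to\infty$, and Lemma \ref{Lem:h}(a) gives $h(x-y)\ge(1-2\epsilon)h(x)$ for large $x$. On the other hand, by \eqref{eq:stop},
\[
h(x-y)\le h(x)\Ph(\zeta_{x-y}>T_y)+\Eh[h(x+O_y)-h(x)].
\]
By \eqref{eq:over} and Lemma \ref{Lem:h}(a), the last term is $o(h(x))$, uniformly in $y$. Therefore $\Ph(\zeta_z\le T_y)\le3\epsilon$ for large $x$ and all $z\ge x$.

\emph{Step 3: visits on this scale.} Let $\nu(y,b)=\#\{n<T_y:|S_n|\le b\}$. Splitting at the ascending ladder epochs and using duality,
\[
\Eh[\nu(y,b)]=\iint\1_{\{r\le y,\ |r-v|\le b\}}\,U(dr)R(dv).
\]
This lies between $R(y)/2$ and $U([0,2b])R(y+b)$. The Markov property gives
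\[
\Eh[\nu(y,b)^2]\le2\,\Eh[\nu(y,b)]\,\Eh[\nu(y+b,2b)]\le C_0R(y)^2,
\]
with $C_0$ independent of $y$ and $\epsilon$. By the Cauchy--Schwarz inequality,
\[
G_z([z-b,z+b])\ge\Eh[\nu(y,b);\zeta_z>T_y]\ge\big(\tfrac12-\sqrt{3\epsilon C_0}\big)R(y).
\]
For small $\epsilon$, this proves \eqref{eq:diag}.
\end{proof}

\paragraph{Counting individuals.}
By \eqref{eq:FE}, $M_n(z)=\prod_{|u|=n}\phi(z+V(u))$ is a $[0,1]$-valued martingale with mean $\phi(z)$. Let $M(z)$ be its limit. Weighting by $M(z)$ takes the place of moment assumptions in the following second moment argument. Put
\[
A^x(z)=\#\{u:z+V(u)\in I_x\},\qquad\mathcal N(x)=e^x/\Delta(x).
\]

\begin{lemma}\label{Lem:count}
For all large $x$ and all $z\in\R$,
\[
\E[M(z)A^x(z)]\le C\mathcal N(x),\qquad\Prob\big(A^x(0)\ge c\,\mathcal N(x)\big)\ge c.
\]
\end{lemma}

\begin{proof}
Write $I=I_x$. Let $A_n(z)$ count the individuals in $A^x(z)$ with $|u|<n$, and set $a_n=\E[M_nA_n]=\E[MA_n]$ and $b_n=\E[M_nA_n^2]=\E[MA_n^2]$. Decomposition at the first generation gives
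\[
a_{n+1}=\phi\1_I+Ka_n,\qquad b_{n+1}\le2\1_Ia_{n+1}+Kb_n+Qa_n,\qquad a_0=b_0=0.
\]
Thus $a_n\uparrow a:=\sum_nK^n(\phi\1_I)$. By \eqref{eq:Kn}, $a(z)=\int_Ie^{v-z}\phi(v)G_z(dv)$. Since $\phi\ge\phi(0)>0$ on $I$, Lemma \ref{Lem:Green} yields
\[
a\le C\mathcal N(x)\,w_1\ \text{ on }\R,\qquad a(0)\ge c\,\mathcal N(x).
\]
This contains the first claim. It also gives $\1_Ia\le C\mathcal N(x)\phi\1_I$ and $Qa\le C\mathcal N(x)^2Qw_1$. By \eqref{eq:w12}, $\sum_nK^nQw_1\le w_2\le1$. Therefore
\[
\E[M(0)A^x(0)^2]\le\sum_nK^n(2\1_Ia+Qa)(0)\le C\mathcal N(x)^2.
\]
The second claim now follows from
\[
a(0)/2\le\E[M(0)A^x(0)^2]^{1/2}\,\Prob\big(A^x(0)\ge a(0)/2\big)^{1/2}.\qedhere
\]
\end{proof}

\begin{proposition}\label{Prop:test}
Let $f:\R\to[0,\infty)$ be nonincreasing, with $f(x)\le Cf(x+1)$ for all $x$. Then
\[
\sum_uf(V(u))<\infty\ \text{ a.s.}\qquad\Longleftrightarrow\qquad\int_0^\infty f(x)\frac{e^x}{\Delta(x)}\,dx<\infty.
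\]
\end{proposition}

\begin{proof}
The integral is finite if and only if $\sum_{n\ge0}f(n)\mathcal N(n)<\infty$. Suppose this holds, and let $z\ge0$. By Lemma \ref{Lem:count} and \eqref{eq:locfin}, $\sum_uf(z+V(u))<\infty$ a.s.\ on $\{M(z)>0\}$. The same then holds for $\Sigma:=\sum_uf(V(u))$. Finally, $\Prob(M(z)>0)\ge\phi(z)\to1$ as $z\to\infty$.

Conversely, let $\Sigma<\infty$ a.s. We use the argument behind Jeulin's lemma. With $c$ from Lemma \ref{Lem:count}, choose $k$ such that $\Prob(\Sigma>k)<c/2$. Then $\E[A^n(0);\Sigma\le k]\ge c^2\mathcal N(n)/2$ for large $n$. The intervals $I_n$ have bounded overlap, so
\[
\sum_nf(n)\,\E[A^n(0);\Sigma\le k]\le C\,\E[\Sigma;\Sigma\le k]<\infty.\qedhere
\]
\end{proof}

\paragraph{Proofs of Theorems \ref{Thm:main}, \ref{Thm:bounded} and \ref{Thm:drift} and of Corollary \ref{Cor}.}
We first show that tightness already forces bounded moments. The next lemma strengthens the tail bound in \cite[Lemma 4.1]{KM}.

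\begin{lemma}\label{Lem:tight}
Assume \eqref{A} and $1<\alpha\le\infty$. If $(Z_n-z_n)_{n\ge0}$ is tight for some constants $z_n$, then $\alpha\le2$ and $\sup_n\E[|Z_n|^q]<\infty$ for all $q\in[1,\alpha)$.
\end{lemma}

\begin{proof}
Let $\tilde Z_k$ be the difference of two independent copies of $Z_k$. Fix $p\in(1,\alpha)$ and take $n_0,r,c_0$ from Lemma \ref{Lem:growth}. Resampling the subtrees rooted in generation $nn_0$ shows that
\[
D=\sum_{|u|=nn_0}L(u)\tilde Z_k^{(u)}
\]
is a difference of two copies of $Z_{nn_0+k}$. Here the $\tilde Z_k^{(u)}$ are i.i.d.\ copies of $\tilde Z_k$, independent of $\F_{nn_0}$. By tightness, there is $a$ with $\Prob(|D|>a)<c_0/24$ for all $n,k$.

We may multiply the summands by independent random signs. The fourth moment of a Rademacher sum in a Euclidean space is at most three times its squared second moment. So the Paley--Zygmund inequality gives
\[
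\Prob\Big(\sum_{|u|=nn_0}|L(u)|^2|\tilde Z_k^{(u)}|^2>2a^2\Big)\le12\,\Prob(|D|>a)<c_0/2.
\]
By Lemma \ref{Lem:growth}, for large $n$, a sum of $\lceil r^{-pn}\rceil$ independent copies of $1\wedge|r^n\tilde Z_k|^2$ thus exceeds $2a^2$ with probability less than $1/2$. The variance of this sum is at most its mean. By Chebyshev's inequality, the mean is at most $\max(8,4a^2)$. Consequently,
\[
\sup_k\E\big[1\wedge|\tilde Z_k/t|^2\big]\le Ct^{-p},\qquad t\ge1.
\]
If $\alpha>2$, take $p>2$, multiply by $t^2$ and let $t\to\infty$. This gives $\tilde Z_1=0$ a.s., contrary to \eqref{A}. So $\alpha\le2$. The bound also gives $\sup_k\Prob(|\tilde Z_k|>t)\le Ct^{-p}$, and $\E|Z_k-1|^q\le\E|\tilde Z_k|^q$ by Jensen's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:main}]
(a) The nonnegative supermartingale $W_n=\sum_{|u|=n}|L(u)|^\alpha$ is a.s.\ bounded, and $|Z_n|\le W_n\sup_{|u|=n}|L(u)|^{1-\alpha}$. The supremum tends to $0$ a.s. This follows from $W_n\to0$ if $\psi(\alpha)<1$, and from \eqref{eq:locfin} if $\psi(\alpha)=1$.

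\emph{Reformulation of \eqref{eq:crit}.} Let $1<\alpha\le2$ and $\xi=Z_1-1$. Put
\[
f_0(x)=\E\big[|e^{-x/\alpha}\xi|^2\wedge1\big],\qquad f_1(x)=\E\big[|e^{-x/\alpha}\xi|^2\wedge|e^{-x/\alpha}\xi|\big].
\]
Both functions satisfy the hypotheses of Proposition \ref{Prop:test}. Let $\Phi(y)=y^2\int_{y\vee1}^\infty t^{\alpha-3}\ell(t)^{-1}dt$. Either $\Phi=\infty$ on $(0,\infty)$, or $\Phi$ is locally bounded and regularly varying. In both cases, \eqref{eq:crit} is equivalent to $\E[\Phi(|\xi|)]<\infty$. For $\alpha<2$, Karamata's theorem gives $\Phi(y)\asymp y^\alpha/\ell(y)$ for $y\ge1$, which proves the last assertion of the theorem.

Substitute $t=e^{x/\alpha}$ in $\int_0^\infty f_i(x)e^x\Delta(x)^{-1}dx$ and take the expectation outside. The range $t\ge|\xi|\vee1$ contributes $\alpha\E[\Phi(|\xi|)]$. The remaining range contributes at most a constant multiple of this, because for $y>1$, as $\alpha>1$,
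\[
y\int_1^y\frac{t^{\alpha-2}}{\ell(t)}\,dt\le C\frac{y^\alpha}{\ell(y)}\le C\Phi(y).
\]
By Proposition \ref{Prop:test}, for each $i\in\{0,1\}$,
\begin{equation}\label{eq:equiv}
\eqref{eq:crit}\quad\Longleftrightarrow\quad\sum_uf_i(V(u))<\infty\ \text{ a.s.}
\end{equation}

(b) We have $Z_n-1=\sum_{|u|<n}D_u$ with $D_u=L(u)[\xi]_u$. Given $\F_n$, the $D_u$ with $|u|=n$ are independent and centered. Let $D_u'$ be $D_u\1_{\{|D_u|\le1\}}$ minus its conditional mean, and let $D_u''=D_u-D'_u$. Then
\[
\E[|D_u'|^2\mid\F_{|u|}]\le f_1(V(u)),\qquad\E[|D_u''|\mid\F_{|u|}]\le2f_1(V(u)).
\]
By \eqref{eq:equiv}, the martingale $\sum_{|u|<n}D'_u$ has an a.s.\ finite sum of conditional variances, and $\sum_u|D''_u|<\infty$ a.s. So $Z_n$ converges a.s.\ to a finite limit $Z$. By Lemma \ref{Lem:tight}, it converges in $L^p$ for every $p<\alpha$. The limit is non-degenerate since $\E[Z\mid\F_1]=Z_1$.

(c) Let $\alpha>1$, and suppose that $(Z_n-z_n)$ is tight for some constants $z_n$. We show that the hypotheses of (b) hold. By Lemma \ref{Lem:tight}, $\alpha\le2$ and $(Z_n)$ is bounded in $L^q$ for some $q>1$.

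Enumerate the labels of length less than $n$ so that parents precede their children, and put $D_u=0$ for unborn $u$. In this order the $D_u$ are martingale differences whose sum converges in $L^1$ to $Z_n-1$. Burkholder's inequality gives
\[
\E\Big[\Big(\sum_{|u|<n}|D_u|^2\Big)^{q/2}\Big]\le C_q\,\E|Z_n-1|^q.
\]
Hence $\sum_u(|D_u|^2\wedge1)<\infty$ a.s. Now enumerate all labels in the same manner. A series of uniformly bounded nonnegative adapted terms converges a.s.\ only if the series of their conditional means does. So $\sum_uf_0(V(u))<\infty$ a.s., and \eqref{eq:crit} holds by \eqref{eq:equiv}.

Thus in case (c) no sequence $(Z_n-z_n)$ is tight. By symmetrization, for an independent copy $(Z_n')$ of $(Z_n)$,
\[
\pi:=\Prob\big(\sup\nolimits_n|Z_n-Z_n'|=\infty\big)>0.
\]
Fix $k,l\in\N$. On the event that generation $k$ has at least $l$ members, generate the subtree of each of $l$ members by sampling two independent subtrees and selecting one with a fair coin. Condition on everything except the coins. In the real vector space of sequences modulo bounded sequences, $(Z_{k+n})_{n\ge0}$ is then a fixed vector plus a Rademacher sum of $l$ vectors. The number $B$ of nonzero vectors among these is binomial with parameters $l$ and $\pi$.

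Apply a real linear functional that vanishes on none of the nonzero vectors. By the Littlewood--Offord inequality of Erd\H os \cite{Erdos}, a real Rademacher sum with $B$ nonzero coefficients has no atom larger than $C(1+B)^{-1/2}$. So the probability that $(Z_n)$ is bounded and generation $k$ has at least $l$ members is at most $C\,\E[(1+B)^{-1/2}]$. The generation sizes tend to infinity on survival. Letting $k\to\infty$ and then $l\to\infty$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:bounded}]
The second assertion follows from the first and Theorem \ref{Thm:main}. For the first, Lemma \ref{Lem:h}(a) and \eqref{eq:ren} with $y=x$ give
\begin{equation}\label{eq:hR}
cR(x)\le h(x)\le g(x)\le C\Delta(x)R(x),\qquad x\ge0.
\end{equation}

Suppose that $\Delta$ is bounded. We have $w(z)\ge w(0)(1\wedge e^{-z})$ and $\sum_{i\ne j}e^{-V(i)}=e^{-X}(e^J-1)$. So \eqref{eq:Y} gives $\Ph(Y>x\mid\cZ,j)\ge c\,(1\wedge e^{-x-X}(e^J-1))$. Substituting $z=x+X$,
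\[
\Delta(\infty)=\int_\R\rho\ge c\,\Eh\int_\R h(z)\big(1\wedge e^{-z}(e^J-1)\big)dz\ge c\,\Eh\Big[\int_0^JR(z)\,dz;J\ge1\Big].
\]
Since $\int_0^JR\ge JR(J)/4$, condition \eqref{eq:J} follows.

Conversely, assume \eqref{eq:J}. Label the children in nondecreasing order of $V$, and put $q_i=w(x+V(i))$. If $B$ is a sum of independent Bernoulli variables with parameters $q_i$, then $B\1_{\{B\ge2\}}\le2(B-1)_+$. Taking expectations,
\[
\sum_jq_j\Big(1-\prod_{i\ne j}(1-q_i)\Big)\le2\sum_jq_j\Big(1-\prod_{i<j}(1-q_i)\Big).
\]
As $g$ is nondecreasing, $q_i\le q_je^{V(j)-V(i)}$ for $i<j$. Together with $w_1\le w$, this yields $\rho(x)\le2\Eh[g(x+X)(1\wedge w(x+X)e^J)]$. Hence
\begin{equation}\label{eq:boot}
\Delta(x)\le2\,\Eh\int_{-\infty}^{x+X}g(z)\big(1\wedge w(z)e^J\big)dz.
\end{equation}

By \eqref{eq:Potter}, $w(z)\le Ce^{-z/2}$ for $z\ge0$. Put $\chi(z)=\Eh[1\wedge e^{J-z/2}]$. By \eqref{eq:J} and subadditivity, $\int_0^\infty R\chi<\infty$. It follows that, as $x\to\infty$,
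\[
R(x)^2\chi(x)\le CxR(x)\chi(x)\le C\int_{x/2}^xR\chi\to0.
\]
For $0\le a\le x$, split the integral in \eqref{eq:boot} at $a$ and $x$. On $(-\infty,a]$, use $g(z)\le e^z$. On $[a,x]$, use \eqref{eq:hR}. On $[x,x+X_+]$, use $g(z)\le Ce^{\delta X_+/4}g(x)$, then \eqref{eq:hR} and the Cauchy--Schwarz inequality. We obtain
\[
\Delta(x)\le2e^a+C\Delta(x)\Big(\int_a^\infty R\chi+R(x)\chi(x)^{1/2}\Big),
\]
with $C$ independent of $a$ and $x$. For large $a$ and $x$, the last term is at most $\Delta(x)/2$. So $\Delta$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:drift}]
By convexity and monotone convergence, $\alpha_s\uparrow\alpha$. For large $s$, equality holds at $p=\alpha_s$ in the defining condition. Put $s(x)=-\log w(x)=x-\log g(x)$. Then $s'=h/g$ is bounded away from $0$ on $[0,\infty)$. With $\epsilon_0=\delta/4$ and a large $x_0\ge0$, define
\[
\varepsilon(x)=1-\alpha_{s(x\vee x_0)}/\alpha\in[0,\epsilon_0],\qquad v(x)=\exp\Big(-\int_0^x\varepsilon\Big).
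\]
The function $\varepsilon$ is nonincreasing and tends to $0$, and
\begin{equation}\label{eq:eps}
\Eh\big[e^{\varepsilon(z)X};W_1w(z)\le1\big]=1,\qquad z\ge x_0.
\end{equation}

\emph{Step 1: $h\asymp1/v$ on $[0,\infty)$.} Consider
\[
\Psi(x)=\Eh\int_{x-X}^xv(z)h(z+X)\1_{\{Y\le z\}}\,dz.
\]
After division by $v(x)h(x)$, the integrand is at most $1$ if $X<0$ and at most $Ce^{2\epsilon_0X}$ if $X>0$. It tends to $1$ as $x\to\infty$ with $z-x$ fixed. Hence $\Psi\sim\mu vh$. By \eqref{eq:harm}, $\Psi$ is absolutely continuous with $\Psi'=vh\omega$, where
\[
\omega(z)=1-\Eh\Big[\frac{v(z-X)}{v(z)};\,Y+X\le z\Big].
\]
So $|(\log\Psi)'|\le C|\omega|$ eventually, and it suffices to prove $\int_{x_0}^\infty|\omega|<\infty$.

We compare the expectation in $\omega$ with \eqref{eq:eps}. The ratio $v(z-X)/v(z)$ lies between $e^{\varepsilon(z)X}$ and $e^{\varepsilon(z-X)X}$. The function $z\mapsto e^{\varepsilon(z)X}$ is monotone, with values in $(0,e^{\epsilon_0X_+}]$. Replacing the ratio by $e^{\varepsilon(z)X}$ therefore causes an error whose integral over $z$ is at most $\Eh[|X|e^{\epsilon_0X_+}]<\infty$. The same bound applies when we next replace $\{Y+X\le z\}$ by $\{Y\le z\}$. It remains to show that
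\begin{equation}\label{eq:Theta}
\Eh[e^{\epsilon_0X_+}\Theta]<\infty,\qquad\Theta=\int_{x_0}^\infty\big|\Ph(Y\le z\mid\cZ,j)-\1_{\{W_1w(z)\le1\}}\big|\,dz.
\end{equation}

Let $p_i=e^{-V(i)}/W_1=\Ph(j=i\mid\cZ)$, and
\[
A_k=\sum_ip_ie^{k\epsilon_0V(i)_+}\ge1\quad(k=1,2),\qquad B=\sum_ip_ie^{-V(i)_-}\le1.
\]
Monotonicity of $w$ and $g$, together with Lemma \ref{Lem:h}(a), gives $e^{-r_+}\le w(z+r)/w(z)\le Ce^{-r+\epsilon_0r_+}$ for $z\ge0$ and $r\in\R$. With $y=W_1w(z)$, formula \eqref{eq:Y} then shows that
\[
1-CA_1y\le\Ph(Y\le z\mid\cZ,j)\le e^{1-By}.
\]
Since $s'$ is bounded below, we may substitute $y$ for $z$ to get
\[
\Theta\le C\int_0^1(1\wedge A_1y)\frac{dy}y+C\int_1^\infty e^{-By}\frac{dy}y\le C\big(1+\log A_1+\log(1/B)\big).
\]
We have $\Eh[e^{\epsilon_0X_+}\mid\cZ]=A_1$ and $A_1(1+\log A_1)\le A_1^2\le A_2$. Since $\sum_{i:V(i)>0}p_i\le B$, the Cauchy--Schwarz inequality gives $A_1\le1+\sqrt{BA_2}$. With Jensen's inequality and $\sqrt B\log(1/B)\le1$, this yields
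\[
A_1\log(1/B)\le\sum_ip_iV(i)_-+\sqrt{A_2}.
\]
The sum has mean $\Eh[X_-]<\infty$, and $\Eh[A_2]=\Eh[e^{2\epsilon_0X_+}]<\infty$. This proves \eqref{eq:Theta}.

\emph{Step 2: conclusion.} Let $\tilde s(x)=\int_0^x(1-\varepsilon)$. By Step 1 and $g\sim h$, we have $|s-\tilde s|\le C$ on $[0,\infty)$. For large $x$ we have $\tilde s'(x)=\alpha_{s(x)}/\alpha$, and therefore
\[
\frac{\tilde s'(x)}{\alpha_{\tilde s(x)+C}}\le\frac1\alpha\le\frac{\tilde s'(x)}{\alpha_{\tilde s(x)-C}}.
\]
Integration gives $x/\alpha=\int_0^{s(x)}\alpha_r^{-1}dr+O(1)$. So if $s(x)=n$, then $e^{x/\alpha}\asymp t_n$. By Lemma \ref{Lem:h}(c), $\Delta\le\bar h\le R(\infty)\Delta$, whence $\Delta(x)\asymp g(x)=e^{x-n}$. This proves $\ell(t_n)\asymp e^{-n}t_n^\alpha$.

By the proof of Theorem \ref{Thm:main}, condition \eqref{eq:crit} is equivalent to
\[
\int_1^\infty\E[1\wedge|Z_1/t|^2]\,\frac{t^{\alpha-1}}{\ell(t)}\,dt<\infty.
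\]
Splitting this integral at the points $t_n$, whose successive ratios lie in $[e^{1/2},e]$, gives the stated series.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
By Theorem \ref{Thm:main}, we may assume $1<\alpha\le2$. If $N\le k$, then $|Z_1|^\alpha\le k^{\alpha-1}W_1$ and $\Eh[e^J]=\E[NW_1]\le k$. So Theorem \ref{Thm:bounded} applies.

In the i.i.d.\ case, $m(\theta)<\infty$ forces $\E[N]<\infty$. For $1\le p\le\alpha$, Jensen's and Minkowski's inequalities give
\[
(N/\E[N])^p\le\E[|Z_1|^p\mid N]\le N^p\psi(p)/\E[N].
\]
So $\E[|Z_1|^p]<\infty$ if and only if $\E[N^p]<\infty$, and sufficiency follows from Theorem \ref{Thm:main}. Conversely, if $Z_n$ converges in $L^1$, Lemma \ref{Lem:tight} gives $\E[N^{1+\epsilon}]<\infty$ for some $\epsilon\in(0,\delta]$. Under $\Ph$, the number $N$ is size-biased, the unmarked children keep their law, and $X$ is independent of both. From $e^J=1+e^X\sum_{i\ne j}e^{-V(i)}$ and Jensen's inequality,
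\[
\Eh[e^{\epsilon J}]\le1+\Eh[e^{\epsilon X}]\,\E[(N/\E[N])^{1+\epsilon}]<\infty.
\]
Thus \eqref{eq:J} holds, and Theorem \ref{Thm:bounded} gives necessity.
\end{proof}

\section{Results for higher dimensions}\label{sec:sim}

As in \cite[Section 5]{KM}, let the weights be real similarity matrices, multiplied along lines of descent, and let $|L(u)|$ be the operator norm. Suppose that $\E[N]>1$ and $1<\psi(1)<\infty$. Let $\mathbf w\ne0$ be a vector with $\E[Z_1]\mathbf w=\mathbf w$ and $\Prob(Z_1\mathbf w=\mathbf w)<1$.

Theorems \ref{Thm:main}, \ref{Thm:bounded} and \ref{Thm:drift} then hold with $Z_n$ replaced by $Z_n\mathbf w$. Indeed, everything up to Proposition \ref{Prop:test}, as well as the estimates for $\ell$, involves only the numbers $|L(u)|$. Lemma \ref{Lem:tight} and the proof of Theorem \ref{Thm:main} use, in addition, only the identity $|L(u)x|=|L(u)||x|$ and inequalities valid in Euclidean space. This sharpens \cite[Theorem 5.1]{KM} in the same way.

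\appendix
\section{Auxiliary results}

For $k\in\N$, the \emph{$k$-truncated process} keeps in each family only those children $i\le k$ whose weight relative to the parent has modulus in $[e^{-k},e^k]$. Let $\psi_k$ be the corresponding version of $\psi$. The first lemma is the classical embedding argument of \cite{Big77b}; compare also \cite[Lemma 4.1]{AHS}.

\begin{lemma}\label{Lem:growth}
Let $0<p<\alpha\le\infty$. There are $k_0,n_0\in\N$ and $r,c_0\in(0,1)$ such that $\psi_{k_0}>1$ on $[0,p]$ and the following holds for all large $n$. With probability at least $c_0$, generation $nn_0$ of the $k_0$-truncated process has at least $r^{-pn}$ members with $|L(u)|\ge r^n$.
\end{lemma}

\begin{proof}
The compact sets $\{s\in[0,p]:\psi_k(s)\le1\}$ decrease to the empty set, so they are empty from some $k_0$ on. Let $F=\log\psi_{k_0}$, a convex function. There is $a>0$ with
\[
\inf_{s\ge0}(F(s)+as)>ap.
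\]
Indeed, if $F'(p)<0$, take $a=-F'(p)$. Otherwise $\inf_{s\ge0}F(s)>0$, and any small $a$ works.

By Chernoff's theorem, this infimum is the exponential growth rate of the expected number of members of generation $n$ of the truncated process with $|L(u)|\ge e^{-an}$. So for some $n_0$ that expected number exceeds $r^{-p}$, where $r=e^{-an_0}$. Repeating this selection every $n_0$ generations gives a Galton--Watson process with bounded offspring number and mean greater than $r^{-p}$. With positive probability, its size eventually exceeds $r^{-pn}$.
\end{proof}

\begin{lemma}\label{Lem:exist}
If $1<\alpha<\infty$, then \eqref{eq:FE} is solved by the Laplace transform of a probability law on $[0,\infty)$ other than $\delta_0$.
\end{lemma}

\begin{proof}
We use the following result of Liu \cite{Liu}, in the form of \cite[Proposition 2.1]{ABM}. If $N<\infty$ a.s.\ and $\psi(a)=1<\psi(s)$ for some $a>0$ and all $s\in[0,a)$, then \eqref{eq:FE} with exponent $a$ has such a solution.

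Fix $p\in(1,\alpha)$ and apply Lemma \ref{Lem:growth}. For $k\ge k_0$, let $a_k\in(p,\alpha]$ be the smallest root of $\psi_k=1$. Then $a_k\uparrow\alpha$. Let $\varphi_k$ be a solution for the $k$-truncated process with exponent $a_k$. The number $\varphi_k(\infty)<1$ is a fixed point of the offspring generating function. So it is the extinction probability, which is at most $1-c_0$. By scaling, we may arrange $\varphi_k(1)=1-c_0/2$.

Iterating the equation $nn_0$ times gives, for large $n$ and all $k\ge k_0$,
\[
1-c_0/2\le1-c_0+c_0\,\varphi_k(r^{\alpha n})^{r^{-pn}}.
\]
Hence $1-\varphi_k(r^{\alpha n})\le r^{pn}$, and so $1-\varphi_k(t)\le Ct^{p/\alpha}$ for all $t\ge0$, uniformly in $k$. The corresponding laws are therefore tight. Along a subsequence, $\varphi_k$ converges locally uniformly to the Laplace transform $\varphi$ of a probability law, and $\varphi(1)<1$.

Once $a_kp/\alpha\ge1$, we have $1-\varphi_k(t|L(u)|^{a_k})\le C_t|L(u)|$, and $\sum_{|u|=1}|L(u)|<\infty$ a.s. So we may pass to the limit in the product and then in the expectation, which gives \eqref{eq:FE}.
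\end{proof}

\begin{thebibliography}{99}

\bibitem{Aid} E.~A\"id\'ekon. Convergence in law of the minimum of a branching random walk. \emph{Ann. Probab.} 41:1362--1426, 2013.

\bibitem{AHS} E.~A\"id\'ekon, Y.~Hu and Z.~Shi. Boundedness of discounted tree sums. arXiv:2409.01048.

\bibitem{ABM} G.~Alsmeyer, J.~D. Biggins and M.~Meiners. The functional equation of the smoothing transform. \emph{Ann. Probab.} 40:2069--2105, 2012.

\bibitem{AI} G.~Alsmeyer and A.~Iksanov. A log-type moment result for perpetuities and its application to martingales in supercritical branching random walks. \emph{Electron. J. Probab.} 14:289--312, 2009.

\bibitem{BJM} J.~Barral, X.~Jin and B.~Mandelbrot. Convergence of complex multiplicative cascades. \emph{Ann. Appl. Probab.} 20:1219--1252, 2010.

\bibitem{Big77} J.~D. Biggins. Martingale convergence in the branching random walk. \emph{J. Appl. Probab.} 14:25--37, 1977.

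\bibitem{Big77b} J.~D. Biggins. Chernoff's theorem in the branching random walk. \emph{J. Appl. Probab.} 14:630--636, 1977.

\bibitem{Big92} J.~D. Biggins. Uniform convergence of martingales in the branching random walk. \emph{Ann. Probab.} 20:137--151, 1992.

\bibitem{BK} J.~D. Biggins and A.~E. Kyprianou. Seneta--Heyde norming in the branching random walk. \emph{Ann. Probab.} 25:337--360, 1997.

\bibitem{Chen} X.~Chen. A necessary and sufficient condition for the nontrivial limit of the derivative martingale in a branching random walk. \emph{Adv. Appl. Probab.} 47:741--760, 2015.

\bibitem{DL} R.~Durrett and T.~M. Liggett. Fixed points of the smoothing transformation. \emph{Z. Wahrsch. Verw. Gebiete} 64:275--301, 1983.

\bibitem{Erdos} P.~Erd\H os. On a lemma of Littlewood and Offord. \emph{Bull. Amer. Math. Soc.} 51:898--902, 1945.

\bibitem{Feller} W.~Feller. \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd edition. Wiley, 1971.

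\bibitem{IKM} A.~Iksanov, K.~Kolesko and M.~Meiners. Fluctuations of Biggins' martingales at complex parameters. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 56, 2020. arXiv:1806.09943.

\bibitem{ILL} A.~Iksanov, X.~Liang and Q.~Liu. On $L^p$-convergence of the Biggins martingale with complex parameter. \emph{J. Math. Anal. Appl.} 479, 2019. arXiv:1903.00524.

\bibitem{KM} K.~Kolesko and M.~Meiners. Convergence of complex martingales in the branching random walk: the boundary. \emph{Electron. Commun. Probab.} 22, 2017. arXiv:1611.05220.

\bibitem{Liu} Q.~Liu. Fixed points of a generalized smoothing transformation and applications to the branching random walk. \emph{Adv. Appl. Probab.} 30:85--112, 1998.

\bibitem{Lyons} R.~Lyons. A simple path to Biggins' martingale convergence for branching random walk. In \emph{Classical and Modern Branching Processes}, IMA Vol. Math. Appl. 84, pages 217--221. Springer, 1997.

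\bibitem{MRV} T.~Madaule, R.~Rhodes and V.~Vargas. Continuity estimates for the complex cascade model on the phase boundary. arXiv:1502.05655.

\bibitem{SB} A.~Skiredj and I.~Berrada. Persistent occupation and critical marked sums on branching random walks. arXiv:2610.33897.

\end{thebibliography}
\end{document}
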